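# Floquet engineering a topological spin chain beyond all orders at minimal drive strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-body drives with amplitude of order $\sqrt\omega$ are known to emulate the disordered, interacting cluster chain, up to corrections that vanish as a power of the frequency $\omega$. We prove that the same amplitude suffices for a local error of order $\exp(-\omega^{1/18})$, for every chain length and every realization of bounded disorder. The driven chain then reproduces the static one, including its edge memory, for stretched-exponentially long times. The amplitude is optimal up to a constant. Moreover, for most periods, no nearest-neighbor drive of this strength reaches an error below $\exp(-C\sqrt\omega\ln\omega)$ in a long chain. The construction extends to every finite-range chain whose most nonlocal terms commute. This condition cannot be dropped: we exhibit a three-body chain for which no drive of this strength beats a power law.

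---

A qubit at the end of a symmetry protected topological chain can survive far from the ground state if the bulk is localized [1] or prethermal [2,3]. The standard example, the cluster chain, requires three-body couplings, while hardware mostly offers two-body ones. Periodic driving can bridge this gap [4]. Decker, Karrasch, Eisert and Kennes [5] showed that a two-body drive of frequency $\omega$ and amplitude $\sim\sqrt\omega$ produces the disordered, interacting cluster chain at second order of the Magnus expansion. The neglected terms are of order $\omega^{-1/2}$ or smaller, and their effect was tested numerically on short chains.

Later and related work leaves open how accurate such a drive can be. High-frequency theorems [6,7] are exponentially accurate, but for a dressed Hamiltonian that differs from the target by a power of $\omega$. Accurate three-body couplings have been designed for specific devices [8]. Onorati *et al.* [9] simulate any lattice Hamiltonian with smooth drives whose frequencies grow polynomially with the system size. Clinton, Bausch and Cubitt [10] build a three-body rotation by a small angle $\theta$ from two-body pulses of area $O(\sqrt\theta)$. Murota, Dai and Koczor [11] recently found product formulas whose length is polylogarithmic in the inverse error. Compiling such a formula into such pulses can make the error exponentially small, but multiplies the amplitude $\sqrt\omega$ by a factor that diverges with the accuracy.

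Here, we settle four points. i) For the cluster chain this factor can be removed, so that a stretched-exponential error costs no more amplitude than the leading order. ii) A stretched exponential is the best possible form of the error at that amplitude. iii) For other three-body chains the factor cannot be removed by any drive. iv) The error bound controls edge memory, heating and switching protocols uniformly in the system size. All proofs are in the supplemental information.

***Model.*** On a chain of $L$ spins with Pauli matrices $X_i,Y_i,Z_i$, the target of Ref. [5] is

$$
H=F+B,\qquad F=\sum_{i=2}^{L-1}\lambda_iK_i,\qquad B=\sum_{i=1}^{L-1}V_iX_iX_{i+1}+\sum_{i=1}^{L}h_iX_i ,\tag{1}
$$

with $K_i=Z_{i-1}X_iZ_{i+1}$. We choose units such that $|\lambda_i|,|V_i|,|h_i|\le1$. The couplings are otherwise arbitrary.

A *drive* is a Hamiltonian $D(t)=\sum_iD_{i,i+1}(t)$ of period $T=2\pi/\omega$. Each term acts on two neighboring spins and may include fields. The *amplitude* is $g=\sup_{i,t}\|D_{i,i+1}(t)\|$, and $U$ is the evolution over one period. The drive of Ref. [5] uses only the operators

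$$
Z_{2j-1}Z_{2j},\quad Y_{2j}Z_{2j+1},\quad Z_{2j}Y_{2j+1},\quad X_iX_{i+1},\quad X_i .\tag{2}
$$

We measure the error by

$$
\delta=\max_\sigma\big\|U^\dagger\sigma U-e^{iHT}\sigma e^{-iHT}\big\|,\tag{3}
$$

where $\sigma$ runs over all single-site Pauli matrices. Constants $C,c,\omega_0$ never depend on $L$, $\omega$ or the individual couplings.

***Results.*** Our main result is the following.

**Theorem 1.** *For every $L$, all couplings in Eq. (1) and every $\omega\ge\omega_0$, there is an explicit drive with*

$$
g\le C\sqrt\omega,\qquad \delta\le C\exp(-\omega^{\gamma}),\qquad \gamma=1/18 .\tag{4}
$$

*If only the operators (2) may be used, Eq. (4) holds with $\gamma=1/34$.*

The drive consists of $O(\omega^{3\gamma}\ln\omega)$ layers of pulses per period. Its Floquet operator commutes exactly with the two sublattice spin flips that protect the phase. Equation (4) can also be achieved with finite Fourier series of $O(\omega^{5\gamma}\ln\omega)$ harmonics. Up to a phase, $\|U-e^{-iHT}\|\le2L\delta$. A prescribed global accuracy therefore needs only frequencies polylogarithmic in $L$, compared with polynomial ones in the more general setting of Ref. [9].

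The construction starts from a long product of exponentials of $F$ and $B$. Each three-body exponential is expensive, but all of them can be merged into the single factor $e^{-iFT}$, as in interaction-picture algorithms [12]. The remaining factors involve up to six spins. Their angles are so small, however, that polynomially many of them cost no more pulse area than $e^{-iFT}$.

**Theorem 2.** *Let $|\lambda_i|,|V_i|\ge\mu>0$ and $\omega\ge\omega_0$, with constants that may depend on $\mu$.*

*(a) Every drive with $\delta\le\mu T/2$ has $g\ge c\sqrt\omega$.*

*(b) Fix $g\le\omega$ and $L\ge C(1+g^3/\omega)$. For at least 99% of the periods in $[T/2,T]$, every drive with that period and with amplitude at most $g$ has*

$$
\delta\ge\exp\!\big[-C(1+g^3/\omega)\ln\omega\big].\tag{5}
$$

For $g\sim\sqrt\omega$, Eq. (5) gives $\delta\ge\exp(-C\sqrt\omega\ln\omega)$. Causality has been used before to bound the strength of a simulator [13]. Here the obstruction lies far outside the light cone. The target moves information by three sites in two orders of perturbation theory, while a drive needs three orders. At large distances the tail of the target is therefore too heavy to be imitated.

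The same ideas apply to other chains. Define the *weight* $m(P)$ of a Pauli string as the number of bonds it spans plus the number of identity factors in its interior. For example, $m(ZXZ)=2$ and $m(ZIZ)=3$.

**Theorem 3.** *Let $H=\sum_Pc_PP$ with $|c_P|\le1$, where every string acts within $r$ consecutive sites. Let $m\ge2$ be the largest weight that occurs. Constants may depend on $r$.*

*(a) If $m(P)=m$, $T\le c|c_P|$ and $\delta\le|c_P|T/2$, then $g\ge c|c_P|^{1/m}\omega^{1-1/m}$.*

*(b) If the strings of weight $m$ commute with each other, then for $\omega\ge\omega_0$ there is a drive with $g\le C\omega^{1-1/m}$ and $\delta\le C\exp(-\omega^\gamma)$, where $\gamma>0$ depends only on $r$.*

*(c) For $H=\sum_lZ_{2l-1}X_{2l}X_{2l+1}$, which has $m=2$, Theorem 2(b) holds with $g^2/\omega$ in place of $g^3/\omega$.*

In case (c), an amplitude $\kappa\sqrt\omega$ leaves an error of at least $\omega^{-C(1+\kappa^2)}$ for most periods. No method that treats all three-body targets alike can therefore give Theorem 1.

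***Topological protection.*** For an observable $O$ on an interval $I$ and $t=nT$,

$$
\big\|U^{-n}OU^n-e^{iHt}Oe^{-iHt}\big\|\le C\,n\,(|I|+t)\,\|O\|\,\delta .\tag{6}
$$

This applies to the logical edge operators $Z_1$, $X_1Z_2$ and $Y_1Z_2$, in every initial state. Their driven and static evolutions agree with stretched-exponential accuracy up to $t=\exp(\omega^\gamma/3)$.

A sharper bound holds for a dressed edge mode $\Psi=\sum_\ell\Psi_\ell$, with $\Psi_\ell$ supported on the first $\ell$ sites. With $\xi=\sum_\ell\ell\|\Psi_\ell\|$,

$$
\|U^{-n}\Psi U^n-\Psi\|\le t\,\|[H,\Psi]\|+2\xi n\delta .\tag{7}
$$

Whether the static mode is protected by localization or by prethermalization, the drive adds only a stretched-exponentially small term to this bound on its decay rate.

***Heating.*** The energy density of the target (1) obeys

$$
L^{-1}\|U^{-n}HU^n-H\|\le12\,n\delta .\tag{8}
$$

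No localization is assumed. The general bounds of Refs. [6,7] cover longer times, but conserve $H$ only up to a power-law offset. Equation (8) has no offset.

***Control.*** The couplings may be changed from one period to the next by changing the waveforms. Equation (6) then holds with the corresponding piecewise constant target. Any such protocol with bounded couplings, including the edge-spin flip of Ref. [5], is thus realized with the same amplitude and accuracy.

***Conclusion.*** At the minimal amplitude, the best error for the interacting cluster chain lies between $\exp(-C\omega^{1/2}\ln\omega)$ and $C\exp(-\omega^{1/18})$, for long chains and most periods. The exact exponent remains open. Our bounds are asymptotic, their constants are not optimized, and they assume calibrated, site-resolved control. They transfer the properties of the static chain to the driven one, and do not prove that the static chain is many-body localized.

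---

## Supplemental information

### S1. Locality and proof of Eqs. (6)–(8)

We use two standard Lieb–Robinson bounds [14].

**(LR1)** Consider a possibly time-dependent Hamiltonian with boundedly many terms per site, each of norm at most one and within $r$ consecutive sites. Let $O$ be supported on an interval $I$. Discarding the terms that reach further than $\ell$ sites from $I$ changes the evolution of $O$ over a time $t$ by at most $C|I|\|O\|e^{vt-\ell}$, with a constant $v$.

**(LR2)** For a drive of amplitude $g$, and $O$ supported on one side of $\sigma$ at distance $\ell$,

$$
\|[U^\dagger\sigma U,O]\|\le2\|O\|\,(2gT)^\ell/\ell!\,.
$$

This form follows from the usual recursion $\Gamma_\ell(t)\le2g\int_0^t\Gamma_{\ell-1}$, $\Gamma_0\le2$, for the largest normalized commutator at distance $\ell$.

Put $E=Ue^{iHT}$. For every $O$,

$$
\|U^\dagger OU-e^{iHT}Oe^{-iHT}\|=\|[E,O]\|.
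$$

Average $E$ over conjugation by Pauli matrices on $I$, one site at a time. This changes $E$ by at most $|I|\delta$, and the result commutes with all operators on $I$. Hence

$$
\|[E,O]\|\le2|I|\|O\|\delta .\tag{S1}
$$

If $I$ is the whole chain, the average is a multiple of the identity. This gives the global bound stated after Theorem 1.

Apply (S1) to each term of $\Psi$ or of $H$ and sum over $n$ periods. This proves Eqs. (7) and (8), where $12=2(3+2+1)$.

For Eq. (6), let $t'\le t$ and $\ell_0=|I|+\lceil vt\rceil$. By (LR1), $O(t')=e^{iHt'}Oe^{-iHt'}$ is a sum over $\ell\ge0$ of operators of norm at most $C\|O\|e^{-\ell}$, supported within distance $\ell_0+\ell$ of $I$. Thus $\|[E,O(t')]\|\le C(|I|+t)\|O\|\delta$. A telescoping sum over the $n$ periods gives Eq. (6).

### S2. Short pulses

Let $P,Q$ be anticommuting Pauli strings and $R=-iPQ$. For $|\beta|<\pi/2$,

$$
e^{-i\alpha P}e^{-i\beta Q}e^{i\alpha P}=e^{-i\varphi Q}e^{-i\theta R}e^{-i\varphi Q},\tag{S2}
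$$

where $\theta=\arcsin(\sin\beta\sin2\alpha)$ and $2\varphi=\arctan(\tan\beta\cos2\alpha)$. Indeed, both sides equal

$$
\cos\beta-i\sin\beta\,(Q\cos2\alpha+R\sin2\alpha).
$$

In particular, $|\varphi|\le|\beta|/2$ and $|\theta|\le\pi|\alpha\beta|$. This is a form of the five-pulse identity of Ref. [10], and Lemma 1 follows the recursion used there.

Call a one- or two-site string *native* if the drive may use it. Native strings have *order* $1$. If anticommuting strings $P,Q$ have orders $w_1,w_2$, we assign the order $w_1+w_2$ to $\pm iPQ$. A string can have several orders, and any of them may be used. The native strings that generate a string of order $w$ lie within $w+1$ consecutive sites.

**Lemma 1.** *If $R$ has order at most $w$ and $|\theta|<\pi/2$, then $e^{-i\theta R}$ is exactly a product of at most $C_w$ native rotations, each with angle at most $C_w|\theta|^{1/w}$.*

*Proof.* We use induction on the order $w=w_1+w_2$. In (S2), choose $\sin2\alpha=\pm|\sin\theta|^{w_1/w}$ and $\sin\beta=|\sin\theta|^{w_2/w}$, and solve for $e^{-i\theta R}$. This gives two rotations about $P$ with angles $O(|\theta|^{w_1/w})$ and three about $Q$ with angles $O(|\theta|^{w_2/w})$. All five angles are below $\pi/2$, so the induction hypothesis applies. ∎

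**Lemma 2.** *A commutator with a one-site or nearest-neighbor string changes the weight by at most one. If all such strings are native, every string $R$ has order at most $\max\{1,m(R)\}$.*

*Proof.* A one-site commutator preserves the support. In a nonzero two-site commutator, the anticommuting site stays in the support and the other site enters or leaves it. This adds or removes one end site or one interior identity, so the weight changes by one.

For the second claim, let $m(R)\ge2$. If $R$ has an interior identity, a suitable two-site commutator fills one next to the support. Otherwise, a suitable two-site commutator removes the last site. Either step lowers the weight by one and is undone by the same commutator. Induction on the weight finishes the proof. ∎

### S3. An alternating product

That product formulas can be exponentially accurate at polynomial length is known from Ref. [11]. We also need control of the step sizes and of the partial sums of the times, so we derive a version that provides both. The alternating Chebyshev nodes are inspired by Uhrig's decoupling sequence [15].

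Let $A_0,\dots,A_s$ be Hermitian matrices, $H=\sum_lA_l$ and $a=\sum_l\|A_l\|$. The symmetric step

$$
S(t)=e^{-iA_0t/2}\cdots e^{-iA_{s-1}t/2}\,e^{-iA_st}\,e^{-iA_{s-1}t/2}\cdots e^{-iA_0t/2}
$$

obeys $S(-t)=S(t)^{-1}$. For an integer $N\ge1$ and $k=1,\dots,2N-1$, put

$$
u_k=\frac1{4N}\Big[2\sin\frac{\pi k}{2N}\,\sin\frac{\pi(2k+1)}{4N}\Big]^{1/2},\qquad q_k=e^{-u_k},\qquad J_k=\lceil2N/u_k\rceil .
$$

Define the steps $\tau_{kl}=T(1-q_k)q_k^{\,l}$ for $0\le l<J_k$, and $\tau_{kJ_k}=Tq_k^{J_k}$. For each $k$ they are positive and add up to $T$. Set

$$
W_k=S(\tau_{k0})\cdots S(\tau_{kJ_k}),\qquad U=W_{2N-1}W_{2N-2}^{-1}\cdots W_2^{-1}W_1 .\tag{S3}
$$

**Lemma 3.** *The product $U$ has $O(N^3\ln2N)$ steps, and for $0<\nu\le1$,*

$$
\sum_{k,l}(\tau_{kl}/T)^\nu\le C_\nu N^{2-\nu}.\tag{S4}
$$

*If $aT\le1/(40N)$, then $\|U-e^{-iHT}\|\le6e^{-N}$.*

*Proof. Step sizes.* Let $k'=\min\{k,2N-k\}$. The inequality $\sin\pi x\ge2\min\{x,1-x\}$ on $[0,1]$ gives

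$$
k'/(4N^2)\le u_k\le1/(2N).
$$

Summing $J_k+1$ over $k$ gives the number of steps. The geometric series gives $\sum_l(\tau_{kl}/T)^\nu\le C_\nu u_k^{\nu-1}$, and summing over $k$ gives (S4).

*An analytic family.* For $u>0$ and $q=e^{-u}$, consider the convergent product

$$
G(u;t)=S\big((1-q)t\big)\,S\big((1-q)qt\big)\,S\big((1-q)q^2t\big)\cdots=\sum_nG_n(u)t^n .
$$

Its coefficients satisfy $\|G_n\|\le a^n/n!$, and so do the Taylor coefficients $S_n$ of $S$. The identity $G(u;t)=S((1-q)t)\,G(u;qt)$ yields

$$
(1-q^n)\,G_n=\sum_{j=1}^n(1-q)^jq^{n-j}S_jG_{n-j},\qquad G_0=1.\tag{S5}
$$

Since $S(-t)=S(t)^{-1}$, the same identity holds with $q$ replaced by $1/q$. The solution of (S5) is therefore even in $u$.

Now let $u$ be complex with $|u|\le1/(2N)$, and let $n\le N$. For $|z|\le1/2$ one has $0.7|z|\le|1-e^{-z}|\le1.3|z|$. So $(1-q)/(1-q^n)$ is analytic and bounded by $2$. Also $|1-q|\le1$ and $|q|^{n-j}\le2$. Equation (S5) thus continues $G_n$ analytically, with

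$$
\|G_n\|\le4\sum_{j=1}^n\frac{a^j}{j!}\|G_{n-j}\| .
$$

Because $4(e^{1/5}-1)<1$, induction gives $\|G_n\|\le(5a)^n$. At $u=0$ the recursion reads $nG_n=-iHG_{n-1}$, so $G_n(0)=(-iH)^n/n!$.

By evenness,

$$
\hat G(y)=\sum_{n\le N}G_n(\sqrt y)\,T^n
$$

is analytic for $|y|\le1/(4N^2)$. It obeys $\|\hat G-1\|\le10aT\le1/(4N)$. Since $(1-1/(4N))^{-2N}\le2$, any product of at most $2N$ factors $\hat G^{\pm1}$ lies within distance $1$ of the identity.

*Cancellation.* Put $x_0=\pi/(4N)$ and $y(x)=(\cos x_0-\cos x)/(16N^2)$. Then $y(x_0)=0$ and $y(x_0+\pi k/N)=u_k^2$. The ordered product

$$
M(x)=\prod_{k=0}^{2N-1}\hat G\big(y(x+\pi k/N)\big)^{(-1)^k}
$$

is $2\pi$-periodic and analytic for $|\mathrm{Im}\,x|\le1$, and $\|M-1\|\le1$ there.

At a zero of $\cos Nx$, the nodes $x+\pi k/N$ are the odd multiples of $\pi/(2N)$ modulo $2\pi$. Permute the factors cyclically so that the node $\pi/(2N)$ comes first. The first and last factors then have equal cosines and opposite exponents, as do the second and second to last, and so on. The permuted product cancels from the middle outward. It is conjugate to $M$, so $M=1$ at every zero of $\cos Nx$.

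Hence $(M-1)/\cos Nx$ is analytic in the strip. On its boundary, $|\cos Nx|\ge\sinh N$. The maximum principle gives $\|M(x_0)-1\|\le1/\sinh N$.

Let $\hat U$ be the product $U$ in (S3) with each $W_k$ replaced by $\hat G(u_k^2)$. Then $M(x_0)=\hat G(0)\hat U^{-1}$, so

$$
\|\hat G(0)-\hat U\|\le2/\sinh N\le5e^{-N}.
$$

*Truncation.* The Taylor tail of $G(u_k;T)$ is at most $2(aT)^{N+1}$. Replacing its infinitely many final steps by the single step $\tau_{kJ_k}$ costs at most $2aTe^{-2N}$. Therefore

$$
\|\hat G(u_k^2)-W_k\|\le e^{-2N}/(10N),
$$

and the same bound holds for $\|\hat G(0)-e^{-iHT}\|$. For the inverses it is larger by at most a factor $4/3$. Telescoping gives $\|\hat U-U\|\le e^{-2N}$. The three errors add up to less than $6e^{-N}$. ∎

### S4. Proof of Theorems 1 and 3(b)

Let $F$ contain the commuting strings of weight $m$. Split the rest of $H$ into boundedly many sums $B_1,\dots,B_s$, each made of commuting strings. For Eq. (1), $m=2$ and $s=1$. Define $U$ by (S3) with $A_0=F$, $A_l=B_l$ and $N=\lceil\omega^\gamma\rceil$. The exponent $\gamma<1/2$ is fixed below. For Eq. (1), $U$ inherits the sublattice symmetries of $F$ and $B$.

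*Accuracy.* Fix $\sigma$ and keep only the terms within distance $N$ of it. The product $U$ is an evolution under $\pm F$ and $\pm B_l$ for a total time $O(NT)\le1$. By (LR1), the restriction changes both $U^\dagger\sigma U$ and $e^{iHT}\sigma e^{-iHT}$ by at most $Ce^{-N}$. In the restricted system $a\le CN$, so $aT\le1/(40N)$ for large $\omega$. Lemma 3 gives $\delta\le Ce^{-N}$.

It remains to realize $U$ exactly with a drive of small amplitude.

*Merging the expensive factors.* Move all exponentials of $F$ to the left. This gives

$$
U=e^{-iFT}\prod e^{iFt'}e^{-ibB_l}e^{-iFt'},\tag{S6}
$$

with boundedly many factors for each step $\tau$ of (S3), and $|b|\le\tau$. The accumulated time $t'$ rises from $0$ to $T$ within each $W_k$ and falls back within each $W_k^{-1}$. Thus $0\le t'\le T$ throughout.

Each factor in (S6) is a product of commuting local gates, one for each string $Q$ of $B_l$. Only those strings of $F$ that anticommute with $Q$ enter its gate. Their number is at most some $j_*\ge1$ depending on $r$. They also anticommute with every product of $Q$ and strings of $F$, because the strings of $F$ commute.

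We can therefore apply (S2) once for each of them, to every rotation produced so far. The gate becomes a product of at most $3^{j_*}$ Pauli rotations. Each rotation has as its axis $Q$ times $j\le j_*$ strings of $F$, and its angle is at most $\tau(\pi T)^j$. By Lemma 2, the axis has order at most

$$
w_j=(m-1)+jm .\tag{S7}
$$

*Pulse area.* A *layer* is a set of native rotations with disjoint supports, and its *area* is its largest angle. The gates have bounded range, so Lemma 1 compiles each factor of (S6) into boundedly many layers. The factor $e^{-iFT}$ needs area $O(T^{1/m})$. A step $\tau$ needs area at most

$$
C\sum_j(\tau/T)^{1/w_j}\,T^{(j+1)/w_j}.
$$

By (S4), the total area is

$$
\mathcal A\le CT^{1/m}+C\sum_{j=0}^{j_*}N^{2-1/w_j}\,T^{(j+1)/w_j}.\tag{S8}
$$

There are $n_*=O(N^3\ln2N)$ layers. Run a layer of area $\alpha$ for the time $\frac T2(\alpha/\mathcal A+1/n_*)$. These times add up to $T$, and $g\le4\mathcal A/T$.

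With (S7), $(j+1)/w_j-1/m=1/(mw_j)$. So $\mathcal A\le CT^{1/m}$ whenever

$$
\gamma\le\frac1{m(2w_{j_*}-1)} .
$$

This proves Theorem 3(b).

*The cluster chain.* The strings $X_i$ and $X_iX_{i+1}$ belong to the set (2), and each $K_i$ is proportional to the product of two anticommuting strings from that set. Hence (S7) also holds when only the operators (2) are native. The string $X_iX_{i+1}$ anticommutes with $K_{i-1},K_i,K_{i+1},K_{i+2}$, and $X_i$ with $K_{i\pm1}$. So $j_*=4$ and $w_4=9$, which gives $\gamma=1/34$.

If all nearest-neighbor strings are native, Lemma 2 improves the orders for $j=3,4$. The axes with $j=3$ are $ZYIZZ$, $ZYZXXZ$ and their mirror images, all of weight $5$. The axis with $j=4$ is $ZYIIYZ$, of weight $7$. Using the orders $1,3,5,5,7$ in (S8),

$$
\mathcal A\le C\big(T^{1/2}+NT+N^{5/3}T^{2/3}+N^{9/5}T^{3/5}+N^{9/5}T^{4/5}+N^{13/7}T^{5/7}\big).
$$

For $\gamma=1/18$, every term is $O(T^{1/2})$. This proves Theorem 1. ∎

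*Finite Fourier series.* Give each layer a fixed smooth envelope whose Fourier transform decays as $e^{-c\sqrt{|k|}}$, for example a normalized $e^{-1/[x(1-x)]}$ on $[0,1]$. This leaves $U$ unchanged and multiplies $g$ by a constant.

Each layer lasts at least $T/(2n_*)$, so the $k$th harmonic of any waveform is at most $Cg\,e^{-c\sqrt{|k|/n_*}}$. Discard all harmonics above $C'n_*N^2$, with $C'$ large. Since $gn_*$ is bounded by a power of $N$, each waveform changes by at most $e^{-N}$ for large $\omega$. By Duhamel's formula and (LR2), with $gT\le1$, the error $\delta$ changes by at most $CTe^{-N}$.

### S5. Proof of the lower bounds

The coefficient of a string $P$ in an operator $O$ is $2^{-L}\,\mathrm{tr}(PO)$. Its modulus is at most $\|O\|$.

*Theorems 2(a) and 3(a).* Choose a single-site $\sigma$ that anticommutes with $P$. The string $P'\propto P\sigma$ has the same support as $P$, and hence weight $m$. Its coefficient in $e^{iHT}\sigma e^{-iHT}$ has modulus at least $2|c_P|T-CT^2$. Under the hypotheses, its coefficient in $U^\dagger\sigma U$ therefore has modulus at least $|c_P|T$.

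The $n$th order of the Dyson series for $U^\dagger\sigma U$ contains at most $(n+1)!$ sequences of bonds. Its norm is thus at most $(n+1)(2gT)^n\le(4gT)^n$. By Lemma 2, $P'$ does not occur for $n<m$. So either $gT>1/8$ or $2(4gT)^m\ge|c_P|T$. Both cases give Theorem 3(a). Theorem 2(a) is the case $P=K_i$. ∎

*Theorem 2(b).* We first isolate one term in the tail of the edge spin. For a string whose rightmost nontrivial site is $p$, put $\psi=p$ if that site carries $Z$, and $\psi=p+\frac12$ otherwise. A commutator with a term of Eq. (1) raises $\psi$ by at most $3/2$. Equality holds only in two cases: $X_pX_{p+1}$ acting on a final $Z$, and $K_{p+1}$ acting on a final $X$ or $Y$.

Start from $Z_1$ and let $n$ be even. The only sequence of $n$ commutators that reaches $\psi=1+3n/2$ is

$$
X_1X_2,\quad K_3,\quad X_4X_5,\quad K_6,\quad\dots,\quad K_{3n/2}.
$$

It exists if $L\ge1+3n/2$. Call the resulting string $P$, and let $f(t)=\sum_jf_jt^j$ be its coefficient in $e^{iHt}Z_1e^{-iHt}$. Since the sequence is unique, there is no cancellation, and

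$$
|f_n|\ge(2\mu)^n/n!\ge(\mu/n)^n .
$$

Also $|f_j|\le C_0^{\,j}$ for all $j$, because a $j$-fold commutator has at most $C^jj!$ terms.

We next show that $f$ is rarely much smaller than this term suggests. The Remez inequality [16] states that a polynomial of degree $d$, bounded by $\varepsilon$ on a set $\Omega\subset[0,T]$, is bounded by $(4T/|\Omega|)^d\varepsilon$ on $[0,T]$. Bernstein's growth estimate [16] gives a further factor of at most $7^d$ on the circle $|t|=T$.

Apply both to the Taylor polynomial of $f$ of degree $4n$, whose remainder on $[0,T]$ is at most $(C_0T)^{4n}$ for small $T$. If $|f|\le\varepsilon$ on a set of measure at least $T/200$, Cauchy's estimate gives

$$
|f_n|T^n\le C_1^{\,n}\big[\varepsilon+(C_0T)^{4n}\big],\qquad C_1=5600^4 .\tag{S9}
$$

Let $n$ be the smallest even integer with $n\ge\max\{2,(32C_1/\mu)^2g^3T\}$, and put

$$
\eta=\Big(\frac{\mu T}{C_1n}\Big)^n .
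$$

The assumption $g\le\omega$ implies $n\le CT^{-2}$. Hence $\eta\ge(cT^3)^n>2(C_0T)^{4n}$ for small $T$. Since $|f_n|T^n\ge C_1^n\eta$, the choice $\varepsilon=\eta/2$ would contradict (S9). Therefore $|f|>\eta/2$ on at least 99% of $[T/2,T]$.

Finally, take any drive with such a period. The string $P$ anticommutes with a Pauli matrix at distance $3n/2$ from the edge. By (LR2), the modulus of its coefficient in $U^\dagger Z_1U$ is at most

$$
\frac{(2gT)^{3n/2}}{(3n/2)!}\le\Big(\frac{4gT}n\Big)^{3n/2}=\eta\,\Big[\frac{8C_1}\mu\Big(\frac{g^3T}n\Big)^{1/2}\Big]^n\le\frac\eta4 .
$$

So $\delta\ge\eta/4$. With $n\le C(1+g^3/\omega)$ and $\eta\ge(cT^3)^n$, this is Eq. (5). ∎

*Theorem 3(c).* Start from $X_1$. Each commutator advances the rightmost site by at most two. The only sequence of $n$ commutators that reaches site $2n+1$ uses the terms $l=1,\dots,n$ in order. Thus $|f_n|=2^n/n!$, and the Remez argument applies with $\mu=1$. The drive's coefficient is now at most

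$$
\frac{(2gT)^{2n}}{(2n)!}\le\eta\Big(\frac{9C_1g^2T}{n}\Big)^n .
$$

Choosing $n=\max\{1,\lceil36C_1g^2T\rceil\}$ again gives $\delta\ge\eta/4$, now with $n\le C(1+g^2/\omega)$. ∎
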